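\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\of}{\subseteq}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title[Latent weak compactness]{The least weakly compact cardinal can be permanently least, but not above a supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunen built a model in which forcing turns a cardinal that is not weakly compact into a weakly compact one. We show that between a supercompact cardinal and a Woodin cardinal this happens outright, with no preparation. If $\kappa$ is weakly compact there, then stationarily many $\alpha<\kappa$ can be forced to have any given $\Sigma_2$ property of $\kappa$, without any change to $V_\alpha$. For weak compactness itself, near $2^\kappa$-supercompactness of the lower cardinal suffices and near $\kappa$-supercompactness does not. We also show that the least weakly compact cardinal can be nearly $\kappa^+$-supercompact while failing to be $\kappa^+$-supercompact in every forcing extension.
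\end{abstract}

\maketitle

\section{Introduction}

Cody, Gitik, Hamkins and Schanker \cite{CGHS} showed that the least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact. They remove the smaller weakly compact cardinals by adding Souslin trees. Their argument depends on Kunen's observation \cite{Kunen} that the damage done by such a tree can be repaired by further forcing. We ask whether this is a feature of the method or of the phenomenon. Must there be, below a weakly compact cardinal, cardinals whose large cardinal properties forcing can bring out?

Throughout, forcing means set forcing. A property $\varphi(x)$ is \emph{local} if it has the form ``there is $\lambda$ with $x\in V_\lambda$ and $V_\lambda\models\psi(x)$''. Up to equivalence, these are the $\Sigma_2$ properties. They include weak compactness, weak measurability, near $\kappa^+$-supercompactness, measurability and hugeness. We say that $\varphi$ is \emph{latent} at $\alpha$ if some forcing leaves $V_\alpha$ unchanged and forces $\varphi(\alpha)$. We use the same word for properties $\varphi(\alpha,P)$ with a parameter $P\of V_\alpha$.

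\begin{maintheorem}
Assume that there is a proper class of Woodin cardinals.
\begin{enumerate}
\item If $\delta$ is supercompact and $\kappa\geq\delta$ is weakly compact, then every local property of $\kappa$ is latent at stationarily many $\alpha<\kappa$. If $\kappa$ is measurable, the forcing can be chosen to add no subsets of $\alpha$.
\item If $\delta$ is supercompact, there is a forcing extension with a weakly compact $\kappa>\delta$ in which $\delta$ is nearly $\kappa$-supercompact and weak compactness is latent nowhere in $(\delta,\kappa)$.
\item If some cardinal $\gamma$ is nearly $\gamma^+$-supercompact, there is a forcing extension whose least weakly compact cardinal $\kappa$ is nearly $\kappa^+$-supercompact but is not $\kappa^+$-supercompact in any further forcing extension.
\end{enumerate}
\end{maintheorem}

Statement (1) is proved in theorem \ref{Theorem.WC} and corollary \ref{Corollary.Measurable}, and statements (2) and (3) in theorems \ref{Theorem.Sharp} and \ref{Theorem.Never}. Along the way, theorem \ref{Theorem.Inner} shows that every local truth of $V$ can be forced over any sufficiently closed inner model with enough Woodin cardinals. Theorem \ref{Theorem.NonIterable} shows that an ultrapower of the universe can be forced to be non-iterable.

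The positive results combine Woodin's stationary tower, used as in his $\Sigma_2$ resurrection theorem \cite{Larson}, with the idea behind Magidor's characterization of supercompactness \cite{Magidor71}. Forcing local statements while keeping a rank initial segment fixed has been studied, for sentences, by Ben-Neria, Goldberg and Kaplan \cite{BGK}. Here the statement concerns the very cardinal up to which the universe is kept fixed. The negative results come from a minimality argument over all forcing extensions.

We should say plainly where we fall short. The central problem raised by Magidor's identity crisis \cite{Magidor76} is whether a strongly compact cardinal is equiconsistent with a supercompact cardinal. That was our aim, and we do not settle it. The theorems below are considerably more modest, and their proofs are short. Question \ref{Question.SC} records the step that we could not take.

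\section{How to transplant a small pattern onto a large set}

A family $a\of\mathcal{P}(H)$ is \emph{stationary in $H$} if for every $F:H^{<\omega}\to H$ some member of $a$ is closed under $F$. We need the following theorem about the stationary tower $\mathbb{P}_{<\nu}$; see \cite[chapter 2]{Larson}.

\begin{theorem}[Woodin]\label{Theorem.Tower}
Suppose that $\nu$ is Woodin, that $H\in V_\nu$ is nonempty, and that $a$ is stationary in $H$. If $G\of\mathbb{P}_{<\nu}$ is $V$-generic and contains $a$, then in $V[G]$ there is an elementary embedding $i:V\to N$, with $N$ transitive and closed under ${<}\nu$-sequences, such that $i(\nu)=\nu$ and $i[H]\in i(a)$.
\end{theorem}

Since $\nu$ is inaccessible in $N$, the closure of $N$ gives $V_\beta^N=V_\beta^{V[G]}$ for all $\beta<\nu$, by induction on $\beta$.

We also use Schanker's near supercompactness \cite{Schanker}. A cardinal $\delta\leq\theta$ is \emph{nearly $\theta$-supercompact} if every subset of $\theta$ lies in a transitive model $M_0\models\ZFC^-$, containing $\delta$ and $\theta$ and closed under ${<}\delta$-sequences, for which there is an elementary embedding $h:M_0\to N_0$ into a transitive set, with critical point $\delta$, $h(\delta)>\theta$ and $h[\theta]\in N_0$. Such a cardinal is inaccessible, and every $\theta$-supercompact cardinal is nearly $\theta$-supercompact.

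When $\theta^{<\delta}=\theta$, Schanker proved this equivalent to the following \emph{filter property}. Given $\theta$ many subsets $\A$ of $P_\delta\theta$ and $\theta$ many functions $\F$ from $P_\delta\theta$ to $\theta$, there is a $\delta$-complete fine filter measuring every set in $\A$, such that each function in $\F$ that is regressive on a set in the filter is constant on a set in the filter.

Now let $H$ be a nonempty transitive set and let $P\of H$. If $X\of H$ is extensional, write $(H_X,P_X)$ for the transitive collapse of $(X,P\cap X)$. Given a formula $\psi$ and an inaccessible cardinal $\delta$, let
$$a(H,P,\psi,\delta)$$
be the family of extensional $X\of H$ of size less than $\delta$ such that, for some $\beta<\delta$, we have $H_X,P_X\in V_\beta$ and $V_\beta\models\psi(H_X,P_X)$. The first lemma says that what is true of stationarily many small copies of $(H,P)$ can be forced of $(H,P)$.

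\begin{lemma}\label{Lemma.Transplant}
Suppose that $a=a(H,P,\psi,\delta)$ is stationary in $H$, and that $\nu>\delta$ is Woodin with $H\in V_\nu$. Then forcing with $\mathbb{P}_{<\nu}$ below $a$ makes $V_\beta^{V[G]}\models\psi(H,P)$ for some $\beta<\nu$ with $H,P\in V_\beta^{V[G]}$.
\end{lemma}

\begin{proof}
Let $i:V\to N$ be as in theorem \ref{Theorem.Tower}. As $H$ is transitive, the collapse of $(i[H],i(P)\cap i[H])$ is $(H,P)$. So $i[H]\in i(a)$ means that there is $\beta<i(\delta)$ with $H,P\in V_\beta^N$ and $V_\beta^N\models\psi(H,P)$. Since $i(\delta)<i(\nu)=\nu$, we have $V_\beta^N=V_\beta^{V[G]}$.
\end{proof}

The second lemma supplies the stationary sets. It is Magidor's reflection argument, carried out with near supercompactness.

\begin{lemma}\label{Lemma.Reflect}
Suppose that $H,P\in V_\lambda$ and $V_\lambda\models\psi(H,P)$. If $\delta$ is nearly $\theta$-supercompact for some $\theta\geq|V_\lambda|$, then $a(H,P,\psi,\delta)$ is stationary in $H$.
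\end{lemma}

\begin{proof}
Fix $F:H^{<\omega}\to H$ and a surjection $e:\theta\to V_\lambda$. A single subset of $\theta$ codes a transitive set containing $V_\lambda$, $F$ and $e$. So there is a near $\theta$-supercompactness embedding $h:M_0\to N_0$ with these objects in $M_0$.

The function $h(e)$ maps $h[\theta]$ onto $h[V_\lambda]$. Thus $h[V_\lambda]$ belongs to $N_0$ and has size at most $\theta<h(\delta)$ there. Its transitive collapse $V_\lambda$ also belongs to $N_0$, and so $V_\lambda^{N_0}=V_\lambda$.

Let $X=h[H]=h[V_\lambda]\cap h(H)$. This set is in $N_0$, is extensional, and is closed under $h(F)$. The collapse of $(X,h(P)\cap X)$ is $(H,P)$. Since $\lambda\leq\theta<h(\delta)$, the model $N_0$ sees that $X$ belongs to $a(h(H),h(P),\psi,h(\delta))$, with witness $\lambda$.

By elementarity, $M_0$ believes that some member of $a(H,P,\psi,\delta)$ is closed under $F$. It is right about this, because it is closed under ${<}\delta$-sequences and therefore contains the true $V_\beta$ for each $\beta<\delta$.
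\end{proof}

To keep a rank initial segment fixed, we add one clause to $\psi$. Call $H$ \emph{supertransitive} if it is transitive and every subset of a member of $H$ is a member of $H$. Any $V_\beta$ containing $H$ evaluates this correctly. If the ground model set $V_\alpha$, for limit $\alpha$, is still supertransitive in $V[G]$, then $V_\alpha^{V[G]}=V_\alpha$ by induction on rank. Likewise, if $V_{\alpha+1}$ is still supertransitive, then $V_{\alpha+1}^{V[G]}=V_{\alpha+1}$.

\section{Above a supercompact cardinal, weak compactness is always latent}

The \emph{weakly compact filter} on $\kappa$ is generated by the sets of reflection points of true $\Pi^1_1$ statements about structures $(V_\kappa,\in,R)$. When $\kappa$ is weakly compact, this is a proper filter containing every club and the set of inaccessible cardinals. Its members are therefore stationary.

\begin{theorem}\label{Theorem.WC}
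Suppose that $\kappa$ is weakly compact and that there is a Woodin cardinal above $\kappa$. Let $P\of V_\kappa$, and let $\lambda>\kappa$ witness a local property $\varphi(\kappa,P)$. If some $\delta\leq\kappa$ is nearly $|V_\lambda|$-supercompact, then
$$\{\,\alpha<\kappa\mid\varphi\text{ is latent at }(\alpha,P\cap V_\alpha)\,\}$$
belongs to the weakly compact filter on $\kappa$.
\end{theorem}

\begin{proof}
Let $\psi$ be the formula defining $\varphi$, so that $V_\lambda\models\psi(\kappa,P)$. Let $\psi'(H,P)$ say that $H$ is supertransitive and that $\psi(\alpha,P)$ holds, where $\alpha$ is the set of ordinals in $H$. Then $V_\lambda\models\psi'(V_\kappa,P)$. By lemma \ref{Lemma.Reflect}, the family $a=a(V_\kappa,P,\psi',\delta)$ is stationary in $V_\kappa$.

Members of $a$ have size less than $\kappa$, so $a\of V_\kappa$. The stationarity of $a$ is thus a $\Pi^1_1$ statement about $(V_\kappa,\in,a)$. It follows that the set of inaccessible $\alpha<\kappa$ for which $a\cap V_\alpha$ is stationary in $V_\alpha$ belongs to the weakly compact filter.

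Fix such an $\alpha$. Whether a set $X$ belongs to $a$ depends only on the structure $(X,\in,P\cap X)$. Hence
$$a\cap V_\alpha\ \of\ a(V_\alpha,P\cap V_\alpha,\psi',\delta),$$
and the larger family is also stationary in $V_\alpha$. Apply lemma \ref{Lemma.Transplant} with a Woodin cardinal above $\kappa$. We obtain a forcing extension $V[G]$ and an ordinal $\beta$ such that $V_\beta^{V[G]}\models\psi'(V_\alpha,P\cap V_\alpha)$, where $V_\alpha$ is the ground model set. The first clause of $\psi'$ shows that $V_\alpha$ is unchanged. The second shows that $\varphi(\alpha,P\cap V_\alpha)$ holds in $V[G]$.
\end{proof}

Weak compactness of $\kappa$ is witnessed in $V_{\kappa+1}$, which has size $2^\kappa$. So the conclusion of Kunen's theorem holds in $V$ itself.

\begin{corollary}\label{Corollary.Kunen}
Suppose that $\kappa$ is the least weakly compact cardinal above $\delta$, that $\delta$ is nearly $2^\kappa$-supercompact, and that there is a Woodin cardinal above $\kappa$. Then stationarily many $\alpha<\kappa$ are not weakly compact, but become weakly compact after forcing that adds no bounded subsets of $\alpha$.
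\end{corollary}

If $\delta$ is fully supercompact, theorem \ref{Theorem.WC} applies also to any additional local strength that $\kappa$ may have, such as weak measurability or near $\kappa^+$-supercompactness. An identity crisis of this kind above a supercompact cardinal is therefore always accompanied by smaller cardinals at which the same strength is latent, however the model was obtained.

\section{Local truths can be forced over closed inner models}

The same two lemmas compare $V$ with its inner models. Note that $V$ need not be a forcing extension of $M$ in the next theorem.

\begin{theorem}\label{Theorem.Inner}
Suppose that $\delta$ is supercompact and that $M$ is an inner model of $\ZFC$ closed under ${<}\delta$-sequences. Let $x\in M$, and suppose that $M$ has a Woodin cardinal above both $\delta$ and the rank of $x$. Then every local property that $x$ has in $V$ can be forced of $x$ over $M$.
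\end{theorem}

\begin{proof}
Let $V_\lambda\models\psi(x)$. Let $H$ be the transitive closure of $\{x\}$, and let $P=\{x\}$. Choose $\psi'$ so that $\psi'(H,P)$ says that $P$ has a unique member $y$, and that $\psi(y)$ holds in some rank initial segment containing $y$. This holds in $V_{\lambda+\omega}$. By lemma \ref{Lemma.Reflect}, the family $a=a(H,P,\psi',\delta)$ is stationary in $H$.

The closure of $M$ implies that $V_\delta\of M$ and that every subset of $H$ of size less than $\delta$ belongs to $M$. So the definition of $a$ yields the same family in $M$ as in $V$. This family is stationary in $M$, since every function of $M$ is a function of $V$. Now apply lemma \ref{Lemma.Transplant} in $M$.
\end{proof}

\begin{corollary}\label{Corollary.Measurable}
Suppose that $\delta$ is supercompact, that $U$ is a normal measure on $\kappa\geq\delta$, and that there is a Woodin cardinal above $\kappa$. Let $P\of V_\kappa$, and let $\varphi(\kappa,P)$ be a true local statement. Then for $U$-almost every $\alpha$, some forcing leaves $V_{\alpha+1}$ unchanged and forces $\varphi(\alpha,P\cap V_\alpha)$.
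\end{corollary}

\begin{proof}
The ultrapower $M=\Ult(V,U)$ is closed under $\kappa$-sequences, contains $V_{\kappa+1}$, and has a Woodin cardinal above $\kappa$. Apply theorem \ref{Theorem.Inner} to $x=(V_{\kappa+1},\kappa,P)$ and the local statement that $V_{\kappa+1}$ is supertransitive and $\varphi(\kappa,P)$ holds. Thus $M$ has a forcing that leaves $V_{\kappa+1}$ unchanged and forces $\varphi(\kappa,P)$. The functions $\alpha\mapsto\alpha$ and $\alpha\mapsto P\cap V_\alpha$ represent $\kappa$ and $P$, so \L o\'s's theorem gives the conclusion.
\end{proof}

For instance, if $\kappa$ is the least measurable cardinal above $\delta$, then many non-measurable cardinals $\alpha<\kappa$ can be made measurable without adding any subsets of $\alpha$.

\section{The least weakly compact cardinal can be permanently least}

Suppose that there is a weakly compact cardinal. Let $\kappa$ be the least ordinal that is weakly compact in some forcing extension, and pass to such an extension. A forcing extension of it is a forcing extension of the original universe, so no smaller cardinal can ever be made weakly compact. Large cardinals above the size of the forcing survive by the L\'evy--Solovay theorem.

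Each result of this section is a refinement of that remark. The first shows that $2^\kappa$ cannot be replaced by $\kappa$ in corollary \ref{Corollary.Kunen}.

\begin{theorem}\label{Theorem.Sharp}
Suppose that $\delta$ is supercompact and that there is a proper class of Woodin cardinals. Then there is a forcing extension $W$, still with a proper class of Woodin cardinals, and a cardinal $\kappa>\delta$ with $V_\kappa^W=V_\kappa$, such that in $W$:
\begin{enumerate}
\item $\kappa$ is the least weakly compact cardinal above $\delta$;
\item weak compactness is latent at no $\alpha\in(\delta,\kappa)$;
\item $\delta$ is nearly $\kappa$-supercompact but not nearly $2^\kappa$-supercompact.
\end{enumerate}
\end{theorem}

\begin{proof}
There are weakly compact cardinals above $\delta$, since Woodin cardinals are limits of measurable cardinals. Let $\kappa$ be the least cardinal above $\delta$ at which weak compactness is latent, and let $W$ be an extension witnessing this. Suppose that weak compactness were latent in $W$ at some $\alpha\in(\delta,\kappa)$. Then a two-step iteration over $V$ would leave $V_\alpha$ unchanged and make $\alpha$ weakly compact, contrary to the choice of $\kappa$. This proves (2), and (1) follows. By corollary \ref{Corollary.Kunen}, applied in $W$, the cardinal $\delta$ is not nearly $2^\kappa$-supercompact there.

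It remains to verify the filter property in $W$ for $\theta=\kappa$. Work in $W$, and fix $\kappa$ many subsets $\A$ of $P_\delta\kappa$ and $\kappa$ many functions $\F$ from $P_\delta\kappa$ to $\kappa$. Choose a transitive $M_0\prec H_{\kappa^+}$ of size $\kappa$, closed under ${<}\kappa$-sequences, containing $V_\kappa$, $\A$ and $\F$. By weak compactness, there is $j:M_0\to N$ with critical point $\kappa$, where $N$ is transitive and closed under ${<}\kappa$-sequences.

Since $V_\kappa$ is unchanged, it satisfies that $\delta$ is supercompact, and so does $j(V_\kappa)$. Hence $N$ has a normal fine measure $\mu$ on $P_\delta\kappa$. Each $y\in\A\cup\F$ is a subset of $V_\kappa$, and so $y=j(y)\cap V_\kappa\in N$. The filter generated by $\mu$ is therefore fine and measures $\A$, and it is $\delta$-complete by the closure of $N$. If $f\in\F$ is regressive on a set in this filter, then it is regressive on a set in $\mu$, and so it is constant on a set in $\mu$.
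\end{proof}

We turn to the cardinals of \cite{CGHS}. We quote from that paper the following theorem. If $\kappa$ is nearly $\theta$-supercompact and $\theta^{<\kappa}=\theta$, then in a forcing extension that preserves all cardinals above $\kappa$, the cardinal $\kappa$ is both nearly $\theta$-supercompact and the least weakly compact cardinal. One might hope that further forcing could always turn the near supercompactness into genuine supercompactness. It cannot.

\begin{theorem}\label{Theorem.Never}
Suppose that some cardinal $\gamma$ is nearly $\gamma^+$-supercompact. Then there is a forcing extension $W$ whose least weakly compact cardinal $\kappa$ is nearly $\kappa^+$-supercompact, such that in no forcing extension of $W$ is $\kappa$ a $\kappa^+$-supercompact cardinal.
\end{theorem}

\begin{proof}
Let $\kappa$ be the least ordinal that is nearly $\kappa^+$-supercompact in some forcing extension. Pass to such an extension and apply the quoted theorem with $\theta=\kappa^+$, obtaining $W$. By the choice of $\kappa$, no $\alpha<\kappa$ is nearly $\alpha^+$-supercompact in any forcing extension of $W$. So it suffices to prove in $\ZFC$ that below any $\kappa^+$-supercompact cardinal $\kappa$ there is an $\alpha$ that is nearly $\alpha^+$-supercompact. This is a standard reflection argument, which we include for completeness.

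Let $\mu$ be a normal fine measure on $P_\kappa\kappa^+$, with ultrapower $M$. Given $\A$ and $\F$ in $M$, each of size $\kappa^+$, choose $\mathcal{B}\of\mu$ of size $\kappa^+$, closed under intersections of fewer than $\kappa$ sets, and containing:
\begin{itemize}
\item the set $\{x\mid\xi\in x\}$, for every $\xi<\kappa^+$;
\item either $A$ or its complement, for every $A\in\A$;
\item a set on which $f$ is constant, for every $f\in\F$ that is regressive $\mu$-almost everywhere.
\end{itemize}
Since $M$ is closed under $\kappa^+$-sequences and $|P_\kappa\kappa^+|=\kappa^+$, we have $\mathcal{B}\in M$. The filter that $\mathcal{B}$ generates in $M$ is contained in $\mu$, and so it witnesses the filter property for $\A$ and $\F$. Thus $\kappa$ is nearly $\kappa^+$-supercompact in $M$. By elementarity, some $\alpha<\kappa$ is nearly $\alpha^+$-supercompact.
\end{proof}

Permanence also has a consequence for iterability. We use Woodin's genericity iteration theorem in the following form; see \cite{Farah} and \cite[section 7]{Steel}. Suppose that $\nu$ is Woodin in an inner model $M$ and that $\theta<\nu$. Suppose also that there is a strategy for iterating $M$ through normal trees of every length that use extenders from $V_\nu^M$ and its images, with critical points above $\theta$. Then for every $A\of\theta$ there is such an iteration $k:M\to N$ for which $A$ is set-generic over $N$.

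\begin{theorem}\label{Theorem.NonIterable}
Suppose that there is a proper class of Woodin cardinals. Then there is a forcing extension $W$, still with a proper class of Woodin cardinals, and a normal measure $U\in W$ on a cardinal $\kappa$, with the following property. For no Woodin cardinal $\nu>(2^\kappa)^W$ of $\Ult(W,U)$ does $W$ have a strategy as above for $\Ult(W,U)$, with $\theta=(2^\kappa)^W$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the least ordinal that is measurable in some forcing extension. Let $W$ be such an extension, let $U\in W$ be a normal measure on $\kappa$, and put $M=\Ult(W,U)$. In $W$, no cardinal below $\kappa$ can be forced to be measurable. By \L o\'s's theorem, $M$ satisfies that $\kappa$ cannot be forced to be measurable.

Work in $W$, and let $A\of\theta$ code the transitive closure of $\{U\}$. If there were a strategy, we would obtain $k:M\to N$, with critical point above $\theta$, such that $A$ is set-generic over $N$. The model $N[A]$ is contained in $W$ and contains $U$, so $\kappa$ is measurable in $N[A]$. Since $k(\kappa)=\kappa$, it follows by elementarity that $\kappa$ can be forced to be measurable over $M$, a contradiction.
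\end{proof}

This is why the proof of corollary \ref{Corollary.Measurable} uses reflection from a supercompact cardinal rather than a genericity iteration. Large cardinals above $\kappa$ do not guarantee the iterability that such an argument would need.

We close with the question that we could not answer.

\begin{question}\label{Question.SC}
Do theorems \ref{Theorem.WC} and \ref{Theorem.Inner} remain true when $\delta$ is assumed only to be strongly compact?
\end{question}

Our proof breaks down at lemma \ref{Lemma.Reflect}, where $h[H]$ must belong to the target model and not merely be covered by a small set there. You \cite{You} has recently shown that a cover is enough to transfer the generalized continuum hypothesis upwards. A positive answer to the question, with $\delta=\kappa$, would show that measurability is latent below every strongly compact cardinal that has a Woodin cardinal above it, even when that strongly compact cardinal is the least measurable. This would be a first step towards undoing Magidor's identity crisis by forcing.

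\end{document}
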